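\documentclass[reqno,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Ba}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The exact order of convergence in total variation of the Euler--Maruyama scheme for diffusion processes with measurable drift and additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the total variation error of the Euler--Maruyama scheme for a $d$-dimensional stochastic differential equation with additive noise and an arbitrary non-constant, bounded, measurable, time-homogeneous drift. Up to multiplicative constants, the worst error over initial laws is the time-step plus a local $L^1$-norm of the divergence of the drift, integrated along the heat flow over one step. It is of order one, without logarithmic factor, if and only if this divergence is a measure giving mass $O(r^{d-1})$ to balls of radius $r$. Two-sided estimates persist for drifts that are H\"older continuous in time with exponent larger than $1/2$, and this threshold is sharp. For drifts that are only measurable in time, the logarithmic factor in the bound of Bencheikh and Jourdain is necessary. When the divergence lies in $L^\rho$, the order at the terminal time is $\min(1,\frac12+\frac\rho d)$, up to logarithms, for every $\rho\ge1$, and this exponent is optimal.
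\end{abstract}

\section{Introduction}

Threshold models in finance, bang-bang controls and Langevin samplers for non-smooth potentials all lead to equations
\begin{equation}\label{sde}
X_t=X_0+W_t+\int_0^tb(s,X_s)\,ds,\qquad t\in[0,T],
\end{equation}
whose drift is discontinuous. Here $W$ is a $d$-dimensional Brownian motion, $X_0$ is independent of $W$ with law $m$, and $b:[0,T]\times\R^d\to\R^d$ is Borel with $|b|\le B$. By \cite{Ver}, \eqref{sde} has a unique strong solution.

For smooth coefficients, the Euler--Maruyama scheme has weak order one \cite{TT}, also for measurable test functions \cite{BT}. For irregular drifts, the strong error is by now well understood. Dareiotis, Gerencs\'er and L\^e \cite{DGL} obtain order $1/2$ for bounded measurable drifts, and lower bounds are proved in \cite{EMY} by means of Weierstrass-type functions.

As for the weak error, discontinuous drifts were treated in \cite{KLY,KM,Fri,SYZ}. The work closest to ours is that of Bencheikh and Jourdain \cite{BJ}. They bound the total variation error with time-step $h$ by $C\sqrt h$ for every bounded measurable $b$. At time $kh$ they improve this to
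\begin{equation}\label{BJbound}
C\,\frac{(1+\ln k)\,h}{\sqrt{kh}}
\end{equation}
when, uniformly in time, $\nabla\cdot b\in L^\rho$ for some $\rho\ge d$, or $d=1$ and $b$ has bounded variation. Later work has concerned other classes of drifts. Drifts in Lebesgue spaces are studied in \cite{JM24,HLL,JM26}, with orders at most $1/2$. For $\alpha$-H\"older drifts, Holland \cite{Hol} obtains order almost $\frac{1+\alpha}2$ for H\"older test functions, Fitoussi and Menozzi \cite{FM} obtain order $\frac{1+\alpha}2$ for the densities, and Jourdain and Menozzi \cite{JM26} raise the order for H\"older test functions to $\min(1,\frac12+\alpha)$. All these results are upper bounds under sufficient conditions. To our knowledge, neither the logarithm in \eqref{BJbound} nor the condition $\rho\ge d$ has been improved.

In this paper we estimate the error from above and from below for each individual drift. This yields necessary and sufficient conditions for order one, and shows when the logarithm is needed and what happens for $\rho<d$. We use the scheme of \cite{BJ}: for $h\in(0,T]$, $X_0^h=X_0$ and
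\begin{equation}\label{euler}
X^h_{(k+1)h}=X^h_{kh}+W_{(k+1)h}-W_{kh}+h\,b(U_k,X^h_{kh}),\qquad (k+1)h\le T,
\end{equation}
where the $U_k$ are uniform on $[kh,(k+1)h]$, independent of each other and of $(X_0,W)$. For time-homogeneous $b$ this is the usual scheme. We write $p_t$ and $p_t^h$ for the laws of $X_t$ and $X^h_t$.

The comparison of the mild equations for $p$ and $p^h$, and the splitting of the consistency error into three terms, come from \cite{BJ}. What we add is the identification of the leading term. Two of the three terms are shown to be of order $h$, by a summation by parts and by an $L^2$ bound for a singular integral. The remaining one reduces to an explicit convolution of $\nabla\cdot(bp_t)$, by freezing the data at the final time as in the classical Schauder estimates.

Section \ref{s2} contains the statements and the mild equations. The two-sided estimates are proved in Section \ref{s3}, the rates for measure-valued divergence in Section \ref{s4}, and their optimality in Section \ref{s5}. Elementary lemmas are gathered in the appendix.

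\subsection*{Notation}
\begin{itemize}
\item Measures are identified with their densities. The total variation norm, which is the $L^1$-norm for functions, is denoted by $\|\cdot\|$. We set $[g]_z=\|g(\cdot-z)-g\|$ and $\|g\|_\infty=\sup|g|$. The open ball with center $x$ and radius $r$ is $\Ba(x,r)$, and $b_t=b(t,\cdot)$.
\item $\Th=\{h,2h,\dots\}\cap(0,T]$, $\tau_s=h\lfloor s/h\rfloor$, $\bar r=h\lceil r/h\rceil$ and $\lambda_h=1+\ln(T/h)$. Whenever the scheme is evaluated at time $T$, it is understood that $h=T/n$ with $n$ an integer.
\item $G_r(x)=(2\pi r)^{-d/2}e^{-|x|^2/(2r)}$ and $G_0=\delta_0$. Divergences are distributional. For a vector field $g$,
\[
\Gamma_rg=\nabla\cdot(G_r*g),\qquad A_hg=\int_0^h\Gamma_rg\,dr,\qquad \Lambda_hg=\int_0^\infty(\Gamma_r-\Gamma_{\bar r})g\,dr .
\]
\item For $y:\Th\to\R_+$, we set $Jy(t)=h\sum_{s\in\Th,\,s<t}y(s)/\sqrt{t-s}$.
\item Unless otherwise stated, $c,C>0$ depend only on $d,B,T$ and on the parameters of the assumptions in force. In identities between measures, $O(a)$ is a term with norm at most $Ca$.
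\end{itemize}

\section{Main results}\label{s2}

We compare the two quantities
\[
E_h(t)=\|p^h_t-p_t\|,\qquad \omega_h(t)=\E\big|A_hb_t(X_t)\big|,\qquad t\in\Th .
\]
The function $A_hb_t=\int_0^hG_r*(\nabla\cdot b_t)\,dr$ depends only on the divergence of $b_t$, and it is always bounded by $C\sqrt h$. Two assumptions will be used.
\begin{itemize}
\item[(H)] For some $\beta\in(\frac12,1]$ and $L\ge0$, $\|b_t-b_s\|_\infty\le L|t-s|^\beta$ for all $s,t$.
\item[(M$_\gamma$)] For some $M\ge0$, each $\nabla\cdot b_t$ is a Radon measure and $|\nabla\cdot b_t|(\Ba(x,r))\le Mr^{d-\gamma}$ for all $x\in\R^d$ and $r\le1$. Here $\gamma\in[1,d]$.
\end{itemize}
Assumption (H) requires no regularity in space, and holds for every time-homogeneous drift. Our first result gives the exact order of the error for such drifts.

\begin{thm}\label{exact}
Let $b$ be time-homogeneous, bounded, measurable and not almost everywhere constant. Set $\mathcal E(h)=\sup_m\max_{t\in\Th}\sqrt t\,E_h(t)$ and
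\[
\Omega(h)=\sup_{x\in\R^d}\ \sup_{\sqrt h\le r\le\sqrt T}\ r^{1-d}\int_{\Ba(x,r)}|A_hb(y)|\,dy .
\]
There are $c,h_0>0$, depending on $b$ and $T$, such that
\[
c\big(h+\Omega(h)\big)\le\mathcal E(h)\le C\big(h+\Omega(h)\big),\qquad h\le h_0 .
\]
Moreover, $\mathcal E(h)=O(h)$ if and only if {\rm(M$_1$)} holds.
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item By H\"older's inequality, $\sup_t\|\nabla\cdot b_t\|_{L^\rho}<\infty$ implies (M$_\gamma$) with $\gamma=\max(1,d/\rho)$. Thus (M$_1$) contains both cases in which \eqref{BJbound} was known.
\item (M$_1$) holds in any dimension for piecewise Lipschitz drifts that jump across finitely many Lipschitz graphs.
\item (M$_1$) also holds under a one-sided bound $\nabla\cdot b_t\le K$, hence for bounded one-sided Lipschitz drifts. Indeed, testing the positive measure $K-\nabla\cdot b_t$ against a cutoff function shows that it gives mass at most $C(Kr^d+r^{d-1})$ to $\Ba(x,r)$. The same is true when $\nabla\cdot b_t\ge-K$.
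\end{itemize}
\end{remark}

The supremum over $m$ can be removed, at the price of an additive term of order $h$ in the lower bound.

\begin{thm}\label{two}
Assume {\rm(H)} and let $m$ be any initial law.
\begin{enumerate}
\item[(i)] For all $h\in(0,T]$ and $t\in\Th$,
\[
E_h(t)\le C\Big(\frac h{\sqrt t}+\omega_h(t)+J\omega_h(t)\Big),\qquad
\omega_h(t)\le C\Big(\frac h{\sqrt t}+E_h(t)+JE_h(t)\Big).
\]
In particular, the ratio of $h+\max_{\Th}\sqrt t\,E_h(t)$ to $h+\max_{\Th}\sqrt t\,\omega_h(t)$ lies in $[c,C]$.
\item[(ii)] One has $\sup_h\max_{t\in\Th}\sqrt t\,E_h(t)/h<\infty$ if and only if $\nabla\cdot b_t$ is a Radon measure for each $t\in(0,T]$ and
$\sup_{0<t\le T}\sqrt t\int p_t\,d|\nabla\cdot b_t|<\infty$,
where $p_t$ is the continuous density of $X_t$.
\item[(iii)] Let $b$ be time-homogeneous. Suppose that $d=1$, or that $m$ has a bounded density with compact support. Then
\[
c\big(h+\omega_h(T)\big)\le h+E_h(T)\le C\big(h+\omega_h(T)\big),
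\]
with constants that also depend on $m$ when $d\ge2$.
\end{enumerate}
\end{thm}

The error at the terminal time alone therefore determines the regularity of the divergence.

\begin{cor}\label{cor}
Let $b$ be time-homogeneous.
\begin{enumerate}
\item[(i)] If $E_h(T)=O(h)$ for all deterministic starting points in a set of positive Lebesgue measure, then $\nabla\cdot b$ is a Radon measure. Conversely, if $\nabla\cdot b$ is a Radon measure and $\int e^{-\eps|y|^2}|\nabla\cdot b|(dy)<\infty$ for all $\eps>0$, then $E_h(T)=O(h)$ for almost every starting point.
\item[(ii)] Let $b$ have compact support, let $m$ be as in Theorem \ref{two}(iii), and let $\alpha\in(0,1]$. Then $E_h(T)=O(h^{(1+\alpha)/2})$ if and only if $\|G_r*\nabla\cdot b\|=O(r^{(\alpha-1)/2})$ as $r\to0$.
\end{enumerate}
\end{cor}

For $\alpha<1$, the last condition says that $\nabla\cdot b$ belongs to the Besov space $B^{\alpha-1}_{1,\infty}$. For $\alpha=1$, it says that $\nabla\cdot b$ is a finite measure.

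We next return to drifts that are only measurable in time, and cover the whole range of $\gamma$, hence of $\rho$.

\begin{thm}\label{range}
Assume {\rm(M$_\gamma$)}. For every initial law, $h\in(0,T]$ and $t\in\Th$,
\[
E_h(t)\le C\times\begin{cases}
h\,t^{-\gamma/2}\big(1+\ln(t/h)\big)&\text{if }\gamma<2,\\
h\,t^{-1}\lambda_h^2&\text{if }\gamma=2,\\
h^{\frac12+\frac1\gamma}\,t^{-1}&\text{if }\gamma>2 .
\end{cases}
\]
If {\rm(H)} holds too, the first two bounds improve to $Ch\,t^{-\gamma/2}$ and $Ch\,t^{-1}\lambda_h$.
\end{thm}

\begin{thm}\label{sharp}
Let $X_0=0$ and $h=T/n$.
\begin{enumerate}
\item[(i)] In every dimension there is a bounded drift such that $E_h(T)\ge ch\ln n$ for all large $n$, with $\nabla\cdot b_t=0$ if $d\ge2$ and $\sup_t\|\partial_xb_t\|_{L^1}<\infty$ if $d=1$.
\item[(ii)] In every dimension there is a bounded drift, Lipschitz in space and $\frac12$-H\"older in time, such that $E_h(T)\ge ch\sqrt{\ln n}$ for all large $n$.
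\item[(iii)] Let $2\le\gamma<d$. There is a bounded, compactly supported, time-homogeneous drift with $|\nabla\cdot b(x)|\le C|x|^{-\gamma}$, hence satisfying {\rm(M$_\gamma$)}, such that for infinitely many $n$
\[
E_h(T)\ge ch\ln n\quad\text{if }\gamma=2,\qquad E_h(T)\ge ch^{\frac12+\frac1\gamma}\quad\text{if }\gamma>2 .
\]
\end{enumerate}
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item The logarithm in \eqref{BJbound} disappears under (H). By (i) it is necessary in general, and by (ii) one cannot take $\beta=1/2$ in (H).
\item The divergence in (iii) lies in $L^\rho$ for all $1\le\rho<d/\gamma$. So $\rho=d/2$, rather than $\rho=d$, is the threshold for order one at the terminal time, and the order $\frac12+\frac\rho d$ cannot be increased when $1\le\rho<d/2$.
\item In (iii) one has $\omega_h(T)=O(h)$. Hence, for $d\ge3$, Theorem \ref{two}(iii) fails for Dirac masses, and ``almost every'' cannot be replaced by ``every'' in Corollary \ref{cor}(i).
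\item For $\gamma=2$, the power of the logarithm is optimal under (H) when $d\ge3$. We do not know the optimal power without (H), or when $\gamma=d=2$.
\end{itemize}
\end{remark}

Finally, a two-sided comparison survives with no assumption at all, up to a squared logarithm, if the scheme is extended to be constant between grid times. It involves the error of the same time discretization for the linear equation $\partial_tu=\frac12\Delta u+\nabla\cdot b_t$, namely
\[
\chi_h(t,\cdot)=\int_0^t\Gamma_{t-s}b_s\,ds-\int_0^{\tau_t}\Gamma_{\tau_t-\tau_s}b_s\,ds .
\]

\begin{prop}\label{general}
Let $b$ be bounded and measurable. Set $\tilde E_h(t)=\|p^h_{\tau_t}-p_t\|$ and $\tilde\omega_h(t)=\E|\chi_h(t,X_t)|$. For all $h,t\in(0,T]$,
\[
\big|\tilde E_h(t)-\tilde\omega_h(t)\big|\le C\Big(\frac{h\lambda_h^2}t+\int_0^t\frac{\tilde E_h(s)\wedge\tilde\omega_h(s)}{\sqrt{t-s}}\,ds\Big).
\]
\end{prop}

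\subsection{Densities and mild equations}

By \cite[Theorem 1.2]{MPZ}, applied to a bounded drift, $X$ has a transition density $p(s,x;t,y)$ that is continuous in $(x,y)$. For some $\sigma=\sigma(d,B,T)>1$ and all $0\le s<t\le T$, it satisfies
\begin{equation}\label{aronson}
\begin{gathered}
c\,G_{(t-s)/\sigma}(y-x)\le p(s,x;t,y)\le C\,G_{\sigma(t-s)}(y-x),\\
|\nabla_xp(s,x;t,y)|\le C(t-s)^{-1/2}G_{\sigma(t-s)}(y-x).
\end{gathered}
\end{equation}
So $p_t$ is continuous, bounded and positive for $t>0$. It\^o's formula gives the mild equation \cite{BJ}
\begin{equation}\label{mild}
p_t=G_t*m+v_t,\qquad v_t=-\int_0^t\Gamma_{t-s}f_s\,ds,\qquad f_s=b_sp_s .
\end{equation}
The heat kernel estimates of Lemma \ref{heat} will be used without further mention.

\begin{lem}\label{basic}
Let $b$ be bounded and measurable.
\begin{enumerate}
\item[(i)] Let $a\in[0,1]\setminus\{\frac12\}$, and suppose that $\|f_t-f_s\|\le K(\frac{t-s}t)^a$ for all $0\le s<t\le T$. Then
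\[
\|v_t-v_s\|\le C_a(1+K)\sqrt t\,\Big(\frac{t-s}t\Big)^{1\wedge(a+\frac12)} .
\]
Taking $a=0$, one always has $\|p_t-p_s\|\le C\sqrt{(t-s)/t}$.
\item[(ii)] $[p_t]_z\le C\big(1\wedge\frac{|z|}{\sqrt t}\big)+C\int_0^t\big(1\wedge\frac{|z|}{\sqrt r}\big)\frac{dr}{\sqrt r}\le C|z|^{1/2}t^{-1/4}$.
\item[(iii)] $p_s\le C(t/s)^{d/2}p_t$ for $0<s<t\le T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\|v_t\|\le C\sqrt t$, we may assume that $s\ge t/2$. Set $\delta=t-s$ and write
\[
v_s-v_t=\int_0^s(\Gamma_{t-u}-\Gamma_{s-u})(f_u-f_s)\,du+\int_s^t\Gamma_{t-u}(f_u-f_s)\,du+\int_s^t\Gamma_rf_s\,dr .
\]
The norm of the first term is at most $CKt^{-a}\int_0^sr^{a-1/2}(1\wedge\frac\delta r)\,dr$. This is bounded by $C_aKt^{-a}\delta^{a+1/2}$ if $a<\frac12$, and by $C_aK\delta/\sqrt t$ if $a>\frac12$. The other two norms are at most $CKt^{-a}\delta^{a+1/2}$ and $C\delta/\sqrt t$.

(ii) Insert $[\nabla^lG_r]_z\le Cr^{-l/2}(1\wedge\frac{|z|}{\sqrt r})$, $l=0,1$, in \eqref{mild}.

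(iii) If $t\le\sigma^2s$, set $u=(t-s)/(\sigma^2-1)\le s$, so that $\sigma u=(t-s+u)/\sigma$. Then \eqref{aronson} gives $p_s\le CG_{\sigma u}*p_{s-u}\le Cp_t$. Otherwise, $p_s\le CG_{\sigma s}*m\le C(t/s)^{d/2}G_{t/\sigma}*m\le C(t/s)^{d/2}p_t$.
\end{proof}

For a finite signed measure $\nu$, let $D_s\nu=h^{-1}\big((\mathrm{id}+hb_s)_\#\nu-\nu\big)$, where $\#$ denotes the image measure. By Taylor's formula, $G_r*D_s\nu=-\Gamma_r(b_s\nu)+S_{r,s}\nu$ with
\[
S_{r,s}\nu(y)=h\int_0^1(1-\theta)\int b_s(x)\cdot\nabla^2G_r\big(y-x-\theta hb_s(x)\big)\,b_s(x)\,\nu(dx)\,d\theta .
\]
We have
\begin{equation}\label{DS}
\begin{gathered}
\|G_r*D_s\nu\|\le\frac{C\|b_s\|_\infty}{\sqrt r}\|\nu\|,\qquad
\|S_{r,s}\nu\|\le\frac{Ch\|b_s\|^2_\infty}r\|\nu\|,\\
\|(S_{r,s}-S_{r,t})\nu\|\le\frac{Ch\|b_s-b_t\|_\infty}r\|\nu\| .
\end{gathered}
\end{equation}
The first two bounds are immediate. For the third, note that the map $a\mapsto h^{-1}(G_r(\cdot-ha)-G_r)+a\cdot\nabla G_r$ has gradient $\nabla G_r-\nabla G_r(\cdot-ha)$, whose norm is at most $Ch|a|/r$.

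\begin{prop}\label{erroreq}
Set $q_t=p^h_t-p_t$, so that $q_0=0$. For $t\in\Th$,
\begin{equation}\label{err}
q_t=F_t+\int_0^tG_{t-\tau_s}*D_sq_{\tau_s}\,ds,\qquad F_t=F^1_t+F^2_t+F^3_t,
\end{equation}
where
\[
F^1_t=\int_0^t(\Gamma_r-\Gamma_{\bar r})f_{t-r}\,dr,\quad
F^2_t=\int_0^t\Gamma_{t-\tau_s}\big(b_s(p_s-p_{\tau_s})\big)ds,\quad
F^3_t=\int_0^tS_{t-\tau_s,s}\,p_{\tau_s}\,ds .
\]
Consequently,
\begin{equation}\label{EF}
\|q_t-F_t\|\le C\|b\|_\infty JE_h(t),\qquad E_h(t)\le\|F_t\|+CJ\|F\|(t).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{euler}, $p^h_{(k+1)h}=G_h*\big(p^h_{kh}+\int_{kh}^{(k+1)h}D_sp^h_{kh}\,ds\big)$. By induction,
\begin{equation}\label{mildh}
p^h_t=G_t*m+\int_0^tG_{t-\tau_s}*D_sp^h_{\tau_s}\,ds .
\end{equation}
Subtracting \eqref{mild} and using $t-\tau_{t-r}=\bar r$ gives \eqref{err}. Then \eqref{EF} follows from \eqref{DS} and Lemma \ref{gronwall}.
\end{proof}

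\section{Proof of the two-sided estimates in total variation}\label{s3}

Under (H), the density is Lipschitz in time and in space for the $L^1$-norm, however rough the drift is in space. In the next two statements, $C$ does not depend on $L$.

\begin{lem}\label{reg}
Assume {\rm(H)}. For $0\le s<t\le T$,
\begin{gather*}
\|v_t-v_s\|\le C(1+L)\frac{t-s}{\sqrt t},\qquad \|p_t-p_s\|\le C(1+L)\frac{t-s}t,\\
\|f_t-f_s\|\le C(1+L)\Big(\frac{t-s}t\Big)^\beta,\qquad [p_t]_z\le C(1+L)\frac{|z|}{\sqrt t}.
\end{gather*}
\end{lem}

\begin{proof}
We have $\|f_t-f_s\|\le L(t-s)^\beta+C\frac{t-s}t+B\|v_t-v_s\|$. Applying Lemma \ref{basic}(i) successively with $a=0$, $a=\frac14$ and $a=\beta\wedge\frac34$ gives the first three estimates. Next, for $0<\eps\le t$,
\[
\nabla G_\eps*p_t=\nabla G_{t+\eps}*m-\int_0^t\nabla\Gamma_{t-s+\eps}(f_s-f_t)\,ds-\int_\eps^{t+\eps}\nabla\Gamma_rf_t\,dr .
\]
The first term has norm at most $C/\sqrt t$, and the second at most $C(1+L)$. The third has norm at most $C$ by Lemma \ref{singular}, because $|f_t|\le CG_{\sigma t}*m$. Hence $[G_\eps*p_t]_z\le C(1+L)|z|/\sqrt t$, and we let $\eps\to0$.
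\end{proof}

The key step is the following expansion of the consistency error.

\begin{prop}\label{key}
Assume {\rm(H)}. For $t\in\Th$,
\[
\|F_t-\Lambda_hf_t\|+\|\Lambda_hf_t-p_t\Lambda_hb_t\|+\|A_hf_t-p_tA_hb_t\|\le C(1+L)\frac h{\sqrt t}.
\]
\end{prop}

\begin{proof}
The bounds on the last two terms follow from \eqref{comm}, Lemma \ref{symbol} and the bound on $[p_t]_z$ in Lemma \ref{reg}. For the first term, let $t=kh$ and $K=1+L$.

$\bullet$ \emph{The term $F^1_t$.} We have
\[
F^1_t-\Lambda_hf_t=\int_0^t(\Gamma_r-\Gamma_{\bar r})(f_{t-r}-f_t)\,dr-\int_t^\infty(\Gamma_r-\Gamma_{\bar r})f_t\,dr .
\]
The norm of this difference is at most $CKh\int_0^\infty r^{-3/2}(1\wedge\frac rt)^\beta dr\le CKh/\sqrt t$, since $\beta>\frac12$.

$\bullet$ \emph{The term $F^2_t$.} Write $p_s=g_s+v_s$ with $g_s=G_s*m$. By Lemma \ref{reg}, $v$ contributes at most $CKh\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le CKh$. Since $\|g_s-g_{\tau_s}\|\le Ch/s$, replacing $b_s$ by $b_0$ in the contribution of $g$ costs at most $CLh\int_0^t(t-s)^{-1/2}s^{\beta-1}ds\le CLh$.

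The trapezoidal rule and $\|\partial_s^2g_s\|\le Cs^{-2}$ give
\[
\int_{jh}^{(j+1)h}(g_s-g_{jh})\,ds=\frac h2\big(g_{(j+1)h}-g_{jh}\big)+O\Big(\frac h{(j+1)^2}\Big),
\]
the case $j=0$ being trivial. As $(k-j)(j+1)\ge k$ for $0\le j<k$, the remainders contribute at most
\[
C\sum_{j<k}\frac{h}{(j+1)^{2}\sqrt{(k-j)h}}\le\frac{Ch}{\sqrt t}.
\]
For the main terms, set $u_j=b_0(g_{jh}-g_t)$, so that $u_k=0$ and $\|u_j\|\le C(k-j)/k$. Summation by parts gives
\[
\sum_{j=0}^{k-1}\Gamma_{(k-j)h}(u_{j+1}-u_j)=-\Gamma_tu_0+\sum_{i=1}^{k-1}(\Gamma_{(i+1)h}-\Gamma_{ih})u_{k-i}.
\]
The right-hand side has norm at most $Ct^{-1/2}+C\sum_{i<k}h(ih)^{-3/2}\,i/k\le Ct^{-1/2}$. Hence $\|F^2_t\|\le CKh/\sqrt t$.

$\bullet$ \emph{The term $F^3_t$.} By \eqref{DS} and Lemma \ref{reg}, replacing $S_{t-\tau_s,s}\,p_{\tau_s}$ by $S_{t-\tau_s,t}\,p_t$ costs at most $CKh\int_0^t\big((t-s)^{\beta-1}+t^{-1}\big)ds\le CKh$. What remains is
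\[
h\sum_{i=1}^kS_{ih,t}\,p_t=h\sum_{j,l=1}^d\int\partial_j\partial_lG_r*N_{jl}\ \varpi(dr),\qquad \varpi=h\sum_{i=1}^k\delta_{(i-\frac12)h},
\]
where $N$ is the matrix field
\[
N(y)=\int_0^1(1-\theta)\int G_{h/2}\big(y-x-\theta hb_t(x)\big)\,b_t(x)\otimes b_t(x)\,p_t(x)\,dx\,d\theta .
\]
For $|a|\le Bh$ we have $G_{h/2}(\cdot-a)\le CG_h$. Hence $|N|\le CG_h*p_t\le CG_{(\sigma+1)t}*m$. Also $\varpi((0,r])\le2r$ for all $r$. Lemma \ref{singular} therefore gives $\|F^3_t\|\le CKh$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

(i) By Lemma \ref{symbol}, $\|\Lambda_hf_t\|$ and $\|A_hf_t\|$ are comparable. Since $\omega_h(t)=\|p_tA_hb_t\|$, Proposition \ref{key} yields
\begin{equation}\label{Fomega}
c\Big(\frac h{\sqrt t}+\omega_h(t)\Big)\le\frac h{\sqrt t}+\|F_t\|\le C\Big(\frac h{\sqrt t}+\omega_h(t)\Big).
\end{equation}
All the claims follow from \eqref{Fomega}, \eqref{EF} and $J(s^{-1/2})\le\pi$.

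(ii) By (i), the bound on $E_h$ is equivalent to the existence of $K<\infty$ such that $\omega_h(t)\le Kh/\sqrt t$ for all $h$ and $t\in\Th$.

Assume that such a $K$ exists. Fix $t\in(0,T]$, and let $h=t/k$ with $k\to\infty$. The functions $h^{-1}A_hb_t$ converge to $\nabla\cdot b_t$ as distributions, and $\int p_t|h^{-1}A_hb_t|\le K/\sqrt t$. Since $p_t$ is continuous and positive, $\nabla\cdot b_t$ is a Radon measure and $\int p_t\,d|\nabla\cdot b_t|\le K/\sqrt t$.

Conversely, assume that the condition on $\nabla\cdot b_t$ holds. For $\varphi\in C_c^\infty$ and $g=G_\eps*p_t$,
\[
-\int\nabla\varphi\cdot b_t\,g=\int\varphi g\,d(\nabla\cdot b_t)+\int\varphi\,b_t\cdot\nabla g .
\]
Here $\|\nabla g\|\le C/\sqrt t$ by Lemma \ref{reg}, and $g\to p_t$ locally uniformly as $\eps\to0$. Thus
\[
\|\nabla\cdot f_t\|\le\int p_t\,d|\nabla\cdot b_t|+\frac C{\sqrt t}.
\]
We conclude using $\|A_hf_t\|\le h\|\nabla\cdot f_t\|$ and Proposition \ref{key}.

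(iii) We first check that $p_s\le Cs^{-1/2}p_T$ for $s\in(0,T]$. By Lemma \ref{basic}(iii), this is true if $d=1$ or if $s\ge T/(2\sigma^2)$. If $m$ has a bounded density with compact support, then $m\le CG_{T/(2\sigma)}*m$. For $s\le T/(2\sigma^2)$ we then get
\[
p_s\le CG_{\sigma s+T/(2\sigma)}*m\le CG_{T/\sigma}*m\le Cp_T .
\]

Set $\hat\omega=h+\omega_h(T)$. It follows that $\omega_h(s)\le C\hat\omega/\sqrt s$ on $\Th$. By (i), $E_h(s)\le C\hat\omega/\sqrt s$ on $\Th$, which contains the upper bound.

For the lower bound, we use that $R=q_T-F_T$ is smoother than $F_T$. Let $\eps\in(0,1)$. Factoring out $G_{r/2}$ and using \eqref{DS}, we find
$\|(G_r-G_{r+\eps})*D_s\nu\|\le C\eps^{1/4}r^{-3/4}\|\nu\|$.
Hence, by \eqref{err},
\[
\|R-G_\eps*R\|\le C\eps^{1/4}\hat\omega\int_0^T(T-s)^{-3/4}s^{-1/2}ds\le C\eps^{1/4}\hat\omega .
\]
On the other hand, $\|G_\eps*\Lambda_hf_T\|\le Ch\int_0^\infty(r+\eps)^{-3/2}dr$. So $\|G_\eps*F_T\|\le Ch/\sqrt\eps$ by Proposition \ref{key}. Now
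\[
F_T=G_\eps*F_T+(q_T-G_\eps*q_T)-(R-G_\eps*R),
\]
and \eqref{Fomega} gives $\hat\omega\le C\big(h/\sqrt\eps+E_h(T)+\eps^{1/4}\hat\omega\big)$. It remains to fix $\eps$ such that $C\eps^{1/4}\le\frac12$. \qed

\subsection{Proof of Theorem \ref{exact}}

By \eqref{aronson} and a covering of $\R^d$ by balls of radius $\sqrt t$, the quantity $\sup_m\omega_h(t)$ is comparable to $t^{-d/2}\sup_x\int_{\Ba(x,\sqrt t)}|A_hb|$. Every $r^2\in[h,T]$ is within a factor $2$ of a point of $\Th$. So Theorem \ref{two}(i) shows that $h+\mathcal E(h)$ and $h+\Omega(h)$ are comparable.

Under (M$_1$), $\int_{\Ba(x,r)}|A_hb|\le h\sup_y|\nabla\cdot b|(\Ba(y,r))$, whence $\Omega(h)=O(h)$. Conversely, $\Omega(h)=O(h)$ implies (M$_1$), because $h^{-1}A_hb\to\nabla\cdot b$ as distributions. The next lemma completes the proof.

\begin{lem}
If $b$ is time-homogeneous and $\liminf_{h\to0}\mathcal E(h)/h=0$, then $b$ is almost everywhere constant.
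\end{lem}

\begin{proof}
Let $P_t$ be the semigroup of $X$. For a smooth $\varphi$ that is bounded together with all its derivatives, set
\[
\mathcal L\varphi=\tfrac12\Delta\varphi+b\cdot\nabla\varphi,\qquad \mathcal L_2\varphi=\tfrac14\Delta^2\varphi+b\cdot\nabla\Delta\varphi+b\cdot\nabla^2\varphi\,b .
\]
Uniformly in $y$, we have $(G_h*\varphi)(y+hb(y))=\big(\varphi+h\mathcal L\varphi+\frac{h^2}2\mathcal L_2\varphi\big)(y)+O(h^3)$. Take $m=\delta_x$ and $0<s<t\le T$. Then
\begin{align*}
\langle p^h_{\tau_t}-p^h_{\tau_s},\varphi\rangle&=\int_{\tau_s}^{\tau_t}\big\langle p^h_{\tau_r},\mathcal L\varphi+\tfrac h2\mathcal L_2\varphi\big\rangle dr+O(h^2),\\
\langle p_{\tau_t}-p_{\tau_s},\varphi\rangle&=\int_{\tau_s}^{\tau_t}u(r)\,dr,\qquad u(r)=P_r\mathcal L\varphi(x).
\end{align*}
Subtract these identities along a sequence of steps for which $\mathcal E(h)=o(h)$. We get
\[
\frac1h\int_{\tau_s}^{\tau_t}\big(u(r)-u(\tau_r)\big)dr\longrightarrow\frac12\int_s^tP_r\mathcal L_2\varphi(x)\,dr .
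\]
By Lemma \ref{reg}, $u$ is locally Lipschitz on $(0,T]$. The left-hand side thus equals $\int_{\tau_s}^{\tau_t}u'(r)\frac{\bar r-r}h\,dr$. This tends to $\frac12(u(t)-u(s))$, because $(\bar r-r)/h$ converges weakly to $\frac12$. Therefore, at every point of $\R^d$,
\begin{equation}\label{sat}
P_t\mathcal L\varphi-P_s\mathcal L\varphi=\int_s^tP_r\mathcal L_2\varphi\,dr .
\end{equation}
By truncation, \eqref{sat} extends to polynomials $\varphi$.

For linear $\varphi$, \eqref{sat} says that $P_tb$ does not depend on $t\in(0,T]$. By \eqref{aronson}, $P_tb$ is Lipschitz, and it tends to $b$ at Lebesgue points as $t\to0$. Changing $b$ on a null set affects neither $P_t$ nor \eqref{sat}. So we may assume that $b$ is Lipschitz and $P_tb=b$.

For a unit vector $\xi$, the process $Y_t=\xi\cdot b(X_t)$ is then a martingale. With $\varphi(y)=\frac12(\xi\cdot y)^2$ and $s\to0$, \eqref{sat} reads
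\[
\E[Y_t\,\xi\cdot(X_t-x)]=\int_0^t\E[Y_r^2]\,dr=\E\Big[Y_t\int_0^tY_r\,dr\Big].
\]
Hence $\E[Y_t\,\xi\cdot W_t]=0$. Dividing by $t$ and letting $t\to0$, we obtain $\xi\cdot\nabla b(x)\,\xi=0$ at every point $x$ where $b$ is differentiable. As $b$ is Lipschitz, this gives $(b(x)-b(y))\cdot(x-y)=0$ for all $x,y$. Subtracting the same identity at another point $x'$ shows that $(b(x)-b(x'))\cdot y$ is a bounded function of $y$. So $b(x)=b(x')$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

(i) For some $K$, the set of starting points $x$ with $|x|\le K$ and $\sup_nnE_{T/n}(T)\le K$ has positive measure. Let $m$ be the uniform law on this set. By convexity of the norm, $E_h(T)=O(h)$ for this $m$. So $\omega_h(T)=O(h)$ by Theorem \ref{two}(iii), and $\nabla\cdot b$ is a Radon measure as in the proof of Theorem \ref{two}(ii).

Conversely, let $\nu=|\nabla\cdot b|$, $m=\delta_x$ and $H_s=G_{(\sigma+1)s}*\nu$. For $t\in\Th$ and $s\in[t,t+h]$, \eqref{aronson} gives
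\[
\omega_h(t)\le C\int_0^hG_{\sigma t+r}*\nu(x)\,dr\le ChH_s(x).
\]
By Theorem \ref{two}(i), $E_h(T)/h\le C\big(1+H_T(x)+\int_0^TH_s(x)(T-s)^{-1/2}ds\big)$. By the growth assumption on $\nu$, the right-hand side is locally integrable in $x$, hence finite almost everywhere.

(ii) The density $p_T$ is bounded, and it is bounded below within distance $1$ of the support of $b$. Outside this region, $A_hb$ has $L^1$-norm $O(h)$. By Theorem \ref{two}(iii), $h+E_h(T)$ is thus comparable to $h+\|A_hb\|$. Finally, $\|A_hb\|\le\int_0^h\|\Gamma_rb\|\,dr$, while Lemma \ref{symbol} gives $\|\Gamma_rb\|\le\|\Gamma_hb\|\le Ch^{-1}\|A_hb\|$ for $r\ge h$. \qed

\subsection{Proof of Proposition \ref{general}}

Let $\ell_{t,s}=\nabla G_{t-s}-\mathbf 1_{\{s<\tau_t\}}\nabla G_{\tau_t-\tau_s}$, so that $\chi_h(t,\cdot)=\int_0^t\ell_{t,s}*b_s\,ds$. By \eqref{mild}, \eqref{mildh} and \eqref{DS},
\[
p^h_{\tau_t}-p_t=\int_0^t\ell_{t,s}*f_s\,ds-\int_0^{\tau_t}\Gamma_{\tau_t-\tau_s}\big(b_s(p^h_{\tau_s}-p_s)\big)ds+O\Big(1\wedge\frac ht+h\lambda_h\Big).
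\]
Set $r=t-s$. If $s<\tau_t$, then $\tau_t-\tau_s\ge r/2$ and $|\tau_t-\tau_s-r|\le h$. Otherwise $r\le h$. In both cases, $\int|z|^a|\ell_{t,s}(z)|\,dz\le Cr^{(a-1)/2}(1\wedge\frac hr)$ for $a=0,1$.

Splitting the integral in Lemma \ref{basic}(ii) at $h^2/T$ gives $[p_t]_z\le C(h+\lambda_h|z|/\sqrt t)$. We replace $p_s$ by $p_t$ in $f_s$ using Lemma \ref{basic}(i), and then apply \eqref{comm}. This gives
\[
\Big\|\int_0^t\ell_{t,s}*f_s\,ds-p_t\,\chi_h(t,\cdot)\Big\|\le C\int_0^t\Big(1\wedge\frac hr\Big)\Big(\frac{\lambda_h}{\sqrt t}+\frac h{\sqrt r}\Big)dr\le\frac{Ch\lambda_h^2}{\sqrt t}.
\]
Hence the bounded function $y=|\tilde E_h-\tilde\omega_h|$ satisfies
\[
y(t)\le C\Big(1\wedge\frac ht+\frac{h\lambda_h^2}{\sqrt t}+\int_0^t\frac{(\tilde E_h\wedge\tilde\omega_h)(s)+y(s)}{\sqrt{t-s}}\,ds\Big).
\]
Since $\int_0^t(1\wedge\frac hs)(t-s)^{-1/2}ds\le Ch\lambda_h/\sqrt t$, Lemma \ref{gronwall} concludes the proof. \qed

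\section{Proof of the convergence rates when the divergence of $b$ is a measure}\label{s4}

In this section we assume (M$_\gamma$). Covering $\R^d$ by balls of radius $\sqrt s$, we obtain $\|G_{\sigma s}*|\nabla\cdot b_s|\|_\infty\le Cs^{-\gamma/2}$. By \eqref{aronson}, it follows that
\begin{equation}\label{morrey}
\sup_{r>0}\|p_s\Gamma_rb_s\|\le Cs^{-\gamma/2},\qquad \omega_h(s)\le C\big(\sqrt h\wedge hs^{-\gamma/2}\big).
\end{equation}

\begin{lem}\label{theta}
Let $\Theta(s)=\int_0^s(1\wedge\frac hr)\big(r^{-1/2}\wedge s^{-\gamma/2}\big)dr$. Then $\|F^1_t\|\le C\Theta(t)$ for $t\in\Th$, and $\|v_s-v_{\tau_s}\|\le C\Theta(s)$ for $s\in(0,T]$. Moreover, for every $\theta\in[0,1)$,
\begin{equation}\label{Theta}
\Theta(s)\le hs^{-\gamma/2}\big(1+\ln^+(s/h)\big),\qquad \Theta(s)\le C_\theta\sqrt h\,\big(\sqrt h\,s^{-\gamma/2}\big)^\theta .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{comm}, \eqref{morrey} and Lemma \ref{basic}(ii), $\|\Gamma_rf_s\|\le C\big(s^{-\gamma/2}+(rs)^{-1/4}\big)$. Restarting \eqref{mild} at time $t/2$ gives
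\[
p_t=G_{t/2}*p_{t/2}-\int_{t/2}^tG_{(t-s)/2}*\Gamma_{(t-s)/2}f_s\,ds .
\]
We deduce that
\[
\|\nabla p_t\|\le Ct^{-1/2}+C\int_0^{t/2}\big(t^{-\gamma/2}+(rt)^{-1/4}\big)\frac{dr}{\sqrt r}\le Ct^{-\gamma/2}.
\]
A second use of \eqref{comm} now gives $\|\Gamma_rf_u\|\le Cu^{-\gamma/2}$. We also have $\|\Gamma_rf_u\|\le Cr^{-1/2}$. Distinguishing the cases $r\le u$ and $r>u$, we get for $r+u\le T$
\[
\|\Gamma_rf_u\|\le\|\Gamma_{r/2}f_u\|\le C\big(r^{-1/2}\wedge(r+u)^{-\gamma/2}\big).
\]
For $0\le\delta\le h$, the function $(\Gamma_{r+\delta}-\Gamma_r)f_u=(G_{r/2+\delta}-G_{r/2})*\Gamma_{r/2}f_u$ obeys the same bound multiplied by $1\wedge\frac hr$. This proves the estimate on $F^1_t$. Applied to
\[
v_{\tau_s}-v_s=\int_0^{\tau_s}(\Gamma_{s-u}-\Gamma_{\tau_s-u})f_u\,du+\int_{\tau_s}^s\Gamma_{s-u}f_u\,du,
\]
the same bounds prove the estimate on $v$, since either $\tau_s=0$ or $\tau_s\ge s/2$. Finally, \eqref{Theta} follows by bounding $r^{-1/2}\wedge s^{-\gamma/2}$ by $s^{-\gamma/2}$ and by $r^{(\theta-1)/2}s^{-\theta\gamma/2}$.
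\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Fix $t\in\Th$. Let $\Phi$ be a non-increasing function on $(0,t]$ such that
\[
\Phi(s)\ge\Theta(s)+\frac{h(1+\ln(t/h))}{\sqrt s}.
\]
Let $u\in\Th$ with $u\le t$. By \eqref{DS}, $\|F^3_u\|\le Ch(1+\ln(u/h))$. The part $G_s*m$ of $p_s$ contributes to $\|F^2_u\|$ at most
\[
C\int_0^u\Big(1\wedge\frac hs\Big)\frac{ds}{\sqrt{u-s}}\le\frac{Ch(1+\ln(u/h))}{\sqrt u}.
\]
With Lemma \ref{theta}, we obtain
\begin{equation}\label{Phi}
\|F_u\|\le C\Phi(u)+C\int_0^u\frac{\Phi(s)}{\sqrt{u-s}}\,ds\le C\Phi(u)+\frac C{\sqrt u}\int_0^u\Phi(s)\,ds .
\end{equation}
The last step is Chebyshev's inequality for the product of a non-increasing and a non-decreasing function. Its discrete version gives $J\Phi(t)\le Ct^{-1/2}\int_0^t\Phi$. Therefore, by \eqref{EF},
\begin{equation}\label{mean}
E_h(t)\le\frac Ct\int_0^t\Phi(s)\,ds .
\end{equation}
By \eqref{Theta}, we may majorize $\Theta(s)$ on $(0,t]$ by a constant times
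\begin{itemize}
\item $hs^{-\gamma/2}(1+\ln(t/h))$ if $\gamma<2$;
\item $\sqrt h\wedge(h\lambda_h/s)$ if $\gamma=2$, with integral at most $Ch\lambda_h^2$;
\item $\sqrt h\,\big(1\wedge(h^{1/\gamma}/s)^{\theta\gamma/2}\big)$ if $\gamma>2$, where $\theta\in(2/\gamma,1)$, with integral at most $Ch^{1/2+1/\gamma}$.
\end{itemize}
This gives the three bounds. Under (H), \eqref{Fomega} and \eqref{morrey} show that \eqref{Phi}, and hence \eqref{mean}, holds with $\Phi(s)=(\sqrt h\wedge hs^{-\gamma/2})+h/\sqrt s$. This gives the two improved bounds.
\end{proof}

\section{Optimality of the convergence rates}\label{s5}

We prove Theorem \ref{sharp}, so $m=\delta_0$ and $h=T/n$. Let $(\mathbf e_i)$ be the canonical basis of $\R^d$. In two of the examples the error is detected by the smooth function $g(x)=\sin x_d$. It satisfies $G_r*g=e^{-r/2}g$, whence
\begin{equation}\label{test}
\langle G_r*D_s\nu,g\rangle=e^{-r/2}\langle\nu,b_s\cdot\nabla g\rangle+O(h\|\nu\|).
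\end{equation}

\subsection{The logarithmic factor}

For $\eta\in(0,T]$, let $b(s,x)=\mathbf 1_{\{0<s\le\eta\}}\,e^{-x_1^2/(2s)}\,\mathbf e_d$. This drift is divergence-free if $d\ge2$, and $\|\partial_xb_s\|_{L^1}\le2$ if $d=1$. So (M$_1$) holds with $B=1$ and $M=2$, whatever $\eta$. By \eqref{mild}, \eqref{mildh} and \eqref{test},
\[
\langle q_T,g\rangle=\int_0^\eta e^{-(T-s)/2}\big\langle p^h_{\tau_s}-p_s,\ e^{-x_1^2/(2s)}\cos x_d\big\rangle\,ds+O(h).
\]
Theorem \ref{range} and Lemma \ref{theta} give $p^h_{\tau_s}-p_s=G_{\tau_s}-G_s+O(h\lambda_h/\sqrt s)$. Since $\int|x|^2|G_{\tau_s}-G_s|\le Ch$, replacing $\cos x_d$ by $1$ in the main term costs $O(h)$. By convexity,
\[
\big\langle G_{\tau_s}-G_s,\,e^{-x_1^2/(2s)}\big\rangle=\Big(1+\frac{\tau_s}s\Big)^{-1/2}-2^{-1/2}\ge2^{-5/2}\,\frac{s-\tau_s}s .
\]
Moreover, $\int_0^\eta\frac{s-\tau_s}s\,ds\ge\frac h2\sum_{1\le j\le\eta/h}\frac1j\ge\frac h2\ln\frac\eta h$. Therefore
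\[
E_h(T)\ge ch\ln(\eta/h)-C\sqrt\eta\,h\lambda_h-Ch,
\]
with $c$ and $C$ independent of $\eta$. Choosing $\eta$ small proves (i). \qed

\subsection{The regularity in time}

It suffices to treat $d=1$, since in higher dimension the drift can act on the first coordinate only. Let $\psi$ be smooth, with values in $[0,1]$, supported in $(1,4)$ and equal to $1$ on $[2,3]$. Choose $i_0\ge0$ with $4^{1-i_0}\le T/2$, and set
\[
b(t,x)=\sum_{i\ge i_0}\psi\big(4^i(T-t)\big)\,2^{-i}\sin(2^ix).
\]
At each time at most one term is non-zero, and $b_t=0$ for $t\le T/2$. We have
\[
|\partial_xb|\le1,\qquad\|b_t\|_\infty\le\sqrt{T-t},\qquad|\partial_tb|\le C/\sqrt{T-t}.
\]
In particular, $b$ is Lipschitz in space and $\frac12$-H\"older in time.

For $t<T$, the stopped drift $(b_{s\wedge t})_s$ satisfies (H) with $\beta=1$ and $L=C/\sqrt{T-t}$. Also $\|\Lambda_hb_t\|_\infty\le Ch$ by Lemma \ref{symbol}. Lemma \ref{reg}, Proposition \ref{key} and \eqref{EF} thus give
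\[
\|p_s-p_{\tau_s}\|\le\frac{Ch}{\sqrt{T-s}}\quad(T/2\le s<T),\qquad
\|F_t\|+E_h(t)\le\frac{Ch}{\sqrt{t(T-t)}}\quad(t\in\Th,\ t<T).
\]
Combining these bounds with \eqref{DS} and $\|b_s\|_\infty\le\sqrt{T-s}$, we see that $F^2_T$, $F^3_T$ and $q_T-F_T$ are all $O(h)$.

Consider now $F^1_T$. By Lemma \ref{basic}(i), replacing $p_{T-r}$ by $p_T$ costs at most $C\int_0^Thr^{-3/2}\,r\,dr\le Ch$. By \eqref{comm} and Lemma \ref{basic}(ii), taking $p_T$ out of the convolution then costs at most $C\int_0^T\sqrt r\,hr^{-5/4}dr\le Ch$. Hence $q_T=p_T\,\chi_h(T,\cdot)+O(h)$, where
\[
\chi_h(T,x)=\sum_{i\ge i_0}c_i\cos(2^ix),\qquad c_i=\int_0^\infty\psi(4^ir)\big(e^{-4^ir/2}-e^{-4^i\bar r/2}\big)dr .
\]
If $4^ih\le1$, then $c_i\ge c\,4^i\int_{2\cdot4^{-i}}^{3\cdot4^{-i}}(\bar r-r)\,dr\ge ch$. For large $n$ there are at least $c\ln n$ such indices. For lacunary series one has $\int_0^{2\pi}|\sum_ic_i\cos(2^ix)|\,dx\ge c(\sum_ic_i^2)^{1/2}$ with a universal constant \cite[Chapter V, \S8]{Zyg}. Since $p_T\ge c$ on $[0,2\pi]$, we get $E_h(T)\ge ch\sqrt{\ln n}-Ch$. This proves (ii). \qed

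\subsection{The integrability of the divergence}

Here one component of the drift oscillates at scale $\sqrt h$ and produces an oscillating error in the density. A second component oscillates in phase with this error and turns it into a net displacement.

Choose steps $h_i=T/n_i$, set $r_i=h_i^{1/(2\gamma)}$, and require that $r_1\le1/64$, $\sqrt{r_{i+1}}\le h_i$ and $\ln(1/h_{i+1})\ge i/\sqrt{h_i}$. Let $\phi_i:\R^d\to[0,1]$ be smooth, supported in $\{r_i\le|x|\le\sqrt{r_i}\}$, equal to $1$ on $\{2r_i\le|x|\le\sqrt{r_i}/2\}$, and such that $|\nabla\phi_i|\le C/|x|$. The function $a_i=\sqrt{h_i}\,|x|^{-\gamma}\phi_i$ also takes values in $[0,1]$ and satisfies $|\nabla a_i|\le C/|x|$. For $\eps\in(0,1]$, set
\[
b=\eps\sum_ib^{(i)},\qquad b^{(i)}(x)=-a_i(x)\cos\Big(\frac{x_1}{\sqrt{h_i}}\Big)\mathbf e_1+\phi_i(x)\sin\Big(\frac{x_1}{\sqrt{h_i}}\Big)\mathbf e_d .
\]
The supports are disjoint, so $|b|\le\eps$, and $|\nabla\cdot b|\le C|x|^{-\gamma}$ away from the origin. Since $b$ is bounded and $d\ge2$, the origin does not contribute to the distributional divergence. As $\gamma<d$, (M$_\gamma$) holds.

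Take $h=h_i$ and let $i\to\infty$. The constants below do not depend on $i$ or $\eps$. Set
\[
I=\int_{r_i}^{\sqrt{r_i}}u^{1-\gamma}du,\qquad w(x)=\eps\,\kappa(\tfrac12)\,h\,|x|^{-\gamma}\phi_i(x)\sin(x_1/\sqrt h),
\]
with $\kappa$ as in Lemma \ref{symbol}. The number $hI$ is comparable to $h\ln n_i$ if $\gamma=2$, and to $h^{1/2+1/\gamma}$ if $\gamma>2$. In both cases $h_{i-1}^{-1/2}=o(I)$.

\emph{Step 1: the error at intermediate times.} Let $t\in\Th$. We split $\Lambda_hb$ into three parts and use Lemma \ref{symbol}.
\begin{itemize}
\item The field $\sum_{l<i}b^{(l)}$ has Lipschitz constant at most $Ch_{i-1}^{-1/2}$. So its image under $\Lambda_h$ is bounded by $Ch\,h_{i-1}^{-1/2}$.
\item The field $\sum_{l>i}b^{(l)}$ has $L^1$-norm at most $Ch^d$, and $p_t\le Ch^{-d/2}$. So it contributes $O(h)$ to $p_t\Lambda_hb$.
\item The operator $\Lambda_h$ maps $-\cos(x_1/\sqrt h)\mathbf e_1$ to $\kappa(\frac12)\sqrt h\sin(x_1/\sqrt h)$, and $\sin(x_1/\sqrt h)\mathbf e_d$ to $0$. Let $\ell$ be its kernel. By \eqref{commpt},
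\[
|\eps\Lambda_hb^{(i)}-w|(x)\le C\int|\ell(z)||z|\int_0^1\frac{d\theta}{|x-\theta z|}\,dz .
\]
Since $\sup_y\int p_t(x)|x-y|^{-1}dx\le C/\sqrt t$, the integral of this bound against $p_t$ is at most $Ch/\sqrt t$.
\end{itemize}
With Proposition \ref{key}, we obtain $\|F_t-p_tw\|\le Ch(t^{-1/2}+h_{i-1}^{-1/2})$.

Below, sums run over $t\in\Th\setminus\{T\}$. Since $d\ge3$ and $\sqrt h=o(r_i)$, \eqref{aronson} shows that $h\sum_tp_t(x)$ is comparable to $|x|^{2-d}$ on the support of $\phi_i$ for large $i$. Hence $h\sum_t\|p_tw\|\le C\eps hI$. We use \eqref{EF} together with $h\sum_tJy(t)\le2\sqrt T\,h\sum_ty(t)$. This gives first $h\sum_tE_h(t)\le(C\eps+o(1))hI$, and then
\begin{equation}\label{qw}
h\sum_t\|q_t-p_tw\|\le\big(C\eps^2+o(1)\big)hI .
\end{equation}

\emph{Step 2: the error at time $T$.} By \eqref{Fomega} and \eqref{morrey}, $\|F_T\|\le Ch$. So \eqref{err}, \eqref{test} and \eqref{qw} give
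\[
\langle q_T,g\rangle\ge h\sum_te^{-(T-t)/2}\int p_t\,w\,b\cdot\nabla g\,dx-\big(C\eps^3+o(1)\big)hI .
\]
Here $w\,b\cdot\nabla g=\eps^2\kappa(\frac12)h|x|^{-\gamma}\phi_i^2\sin^2(x_1/\sqrt h)\cos x_d$, and $\cos x_d\ge\frac12$ on the support of $\phi_i$. For large $i$, the mean of $\sin^2(x_1/\sqrt h)$ over each annulus $\{r\le|x|\le2r\}$ with $r\ge r_i$ is at least $\frac14$. The first term is therefore at least $c\eps^2hI$, and
\[
E_h(T)\ge\big(c\eps^2-C\eps^3-o(1)\big)hI .
\]
Choosing $\eps$ small proves (iii). \qed

\appendix
\section{Appendix}

\begin{lem}\label{heat}
For $a\ge0$ and integers $j,l\ge0$, $\int|z|^a|\partial_r^j\nabla^lG_r(z)|\,dz\le C_{a,j,l}\,r^{(a-l)/2-j}$. Consequently, for $a\in[0,1]$, $r>0$, $\delta\ge0$ and $0\le s<t$,
\[
\int|z|^a|\nabla G_{r+\delta}-\nabla G_r|(z)\,dz\le Cr^{(a-1)/2}\Big(1\wedge\frac\delta r\Big),\qquad\|G_t-G_s\|\le C\,\frac{t-s}t .
\]
\end{lem}

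\begin{proof}
The first bound follows by scaling. For the others, use the triangle inequality when $\delta\ge r$, respectively $s\le t/2$, and integrate the time derivative otherwise.
\end{proof}

We also use the following commutator bound. Let $\ell$ be an integrable vector-valued kernel, $u$ a bounded vector field and $g$ a scalar function, and write $\ell*u=\sum_j\ell_j*u_j$. Directly from the definition,
\begin{equation}\label{commpt}
|\ell*(gu)-g\,(\ell*u)|(x)\le\|u\|_\infty\int|\ell(z)|\,|g(x-z)-g(x)|\,dz .
\end{equation}
Integrating in $x$ gives
\begin{equation}\label{comm}
\|\ell*(gu)-g\,(\ell*u)\|\le\|u\|_\infty\int|\ell(z)|\,[g]_z\,dz .
\end{equation}

\begin{lem}\label{symbol}
Let $\kappa(\zeta)=\frac1\zeta-\frac1{e^\zeta-1}$. The operator $\Lambda_h$ is the divergence followed by the Fourier multiplier $h\kappa(h|\xi|^2/2)$. For every integrable vector field $u$,
\[
c\|A_hu\|\le\|\Lambda_hu\|\le C\|A_hu\|,\qquad h\|\Gamma_hu\|\le C\|A_hu\| .
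\]
The kernel $\ell$ of either $A_h$ or $\Lambda_h$ satisfies $\int\ell=0$, $\int|\ell|\le C\sqrt h$ and $\int|z||\ell(z)|\,dz\le Ch$. In particular, $\|\Lambda_hu\|_\infty\le Ch\|\nabla u\|_\infty$ for bounded Lipschitz $u$.
\end{lem}

\begin{proof}
By scaling we may take $h=1$. Let $\zeta=|\xi|^2/2$. The multipliers associated with $\Lambda_1$, $A_1$ and $\Gamma_1$ are
\[
\int_0^\infty(e^{-r\zeta}-e^{-\lceil r\rceil\zeta})\,dr=\kappa(\zeta),\qquad a(\zeta)=\frac{1-e^{-\zeta}}\zeta,\qquad e^{-\zeta}.
\]
The functions $\kappa$ and $a$ are smooth and positive on $[0,\infty)$. At infinity, both differ from $1/\zeta$ by terms that decay exponentially with all their derivatives. Hence $\kappa/a-1$, $a/\kappa-1$, $e^{-\zeta}/a$ and $\kappa-a$ are Schwartz functions of $\xi$. The first three facts give the inequalities between norms. The bounds on the kernel $\int_0^1\nabla G_r\,dr$ of $A_1$ follow from Lemma \ref{heat}. The kernel of $\Lambda_1$ differs from it by the gradient of a Schwartz function.
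\end{proof}

\begin{lem}\label{singular}
Let $\varpi$ be a positive measure with compact support in $(0,2t]$, such that $\varpi((0,r])\le2r$ for all $r$. If $|u|\le G_{Kt}*m$ for a probability measure $m$ and some $K>0$, then
\[
\Big\|\int\partial_j\partial_lG_r*u\ \varpi(dr)\Big\|\le C(d,K).
\]
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Let $H=\int\partial_j\partial_lG_r\,\varpi(dr)$. Its Fourier transform is bounded by $|\xi|^2\int e^{-r|\xi|^2/2}\varpi(dr)\le4$, and $\int_{|z|\ge1}|H|\le C$. Tile $\R^d$ by unit cubes $Q$. Use Plancherel's identity and the Cauchy--Schwarz inequality on the concentric cube $3Q$, and the tail bound on $H$ outside $3Q$. This gives $\|H*(u\mathbf 1_Q)\|\le C\sup_Q|u|$. Finally,
\[
\sum_Q\sup_Q|u|\le\int\sum_Q\sup_{y\in Q}G_K(y-x)\,m(dx)\le C(d,K).\qedhere
\]
\end{proof}

\begin{lem}\label{gronwall}
One has $J(s^{-1/2})\le\pi$. If $x,y:\Th\to\R_+$ satisfy $y\le x+KJy$, then $y\le x+C(K,T)Jx$. The same holds for the operator $y\mapsto\int_0^ty(s)(t-s)^{-1/2}ds$ on $(0,T]$, when $y$ is bounded and $x$ is integrable.
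\end{lem}

\begin{proof}
By convexity, $\sum_{j=1}^{k-1}(j(k-j))^{-1/2}\le\int_0^k(u(k-u))^{-1/2}du=\pi$. This gives the first claim, and also $J^2y(t)\le\pi h\sum_{s<t}y(s)$. One iteration yields
\[
y(t)\le(x+KJx)(t)+\pi K^2h\sum_{s<t}y(s).
\]
We conclude by Gr\"onwall's lemma, since $h\sum_{s<t}(x+KJx)(s)\le Ch\sum_{s<t}x(s)\le C\sqrt T\,Jx(t)$. The continuous case is identical.
\end{proof}

\end{document}
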